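\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{fed}{\textbf{Definition}}[section]
\newtheorem{thm}[fed]{\textbf{Theorem}}
\newtheorem{lemma}[fed]{\textbf{Lemma}}
\newtheorem{prop}[fed]{\textbf{Proposition}}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\p}{\partial}

\begin{document}

\title{Uniqueness of Langmuir orbits in helium\\ and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Langmuir's periodic orbit in the helium atom is unique and
nondegenerate. More generally, a ring of $n$ electrons around a nucleus of
arbitrary mass and charge has exactly one simple brake orbit on every
level of negative energy and angular momentum that is neither empty nor a
relative equilibrium. The proof follows the linearized flow in two
different time parametrizations and needs no small parameter. It also
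applies to the spatial anisotropic Kepler problem and, in an explicit
range of angular momenta, to the Newtonian isosceles problem with
arbitrary masses.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The {\em Langmuir orbit} is one of the oldest models of the helium
atom~\cite{langmuir}, and it has reappeared in the modern semiclassical
theory of two-electron atoms~\cite{tanner-richter-rost}. The electrons
are mirror images of each other in an axis through the nucleus. Each of
them swings back and forth along an arc, at whose ends their repulsion
brings them to rest:

\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(64,36)(-32,-18)
 \put(0,0){\circle*{3}}
 \put(-26,0){\vector(1,0){52}}
 \put(28,-1){$x$}
 \qbezier(-16,3)(-12,15)(0,15)
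 \qbezier(0,15)(12,15)(16,3)
 \qbezier(-16,-3)(-12,-15)(0,-15)
 \qbezier(0,-15)(12,-15)(16,-3)
 \put(0,15){\circle*{1.8}}
 \put(0,-15){\circle*{1.8}}
 \put(0,15){\vector(1,0){10}}
 \put(0,-15){\vector(1,0){10}}
\end{picture}
\end{center}

Langmuir found this orbit numerically in 1921. Its existence was proved a
century later by Cieliebak, Frauenfelder and
Schwingenheuer~\cite{cfs} by a shooting argument. To our knowledge it has
remained open whether there is only one such orbit of given energy.

The same question arises if the configuration also turns about the axis.
The resulting motions include the crossed orbits considered for helium by
Kemble and Van Vleck~\cite{van-vleck}. Orbits of this type have been
studied recently in the gravitational case as well. Hu, Liu, Ou,
Salom\~ao and Yu~\cite{hlosy} proved their existence in the spatial
isosceles three-body problem, where they form a Hopf link with the Euler
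orbit. The closest uniqueness result that we know is due to Hu, Qiao and
Yu~\cite{hu-qiao-yu}. It concerns sufficiently small symmetric
perturbations of the spatial Kepler problem. For an atom such a
hypothesis means that the nuclear charge is sufficiently large.
\smallskip

{\bf Uniqueness. }
We place $n\geq2$ electrons at the vertices of a regular polygon
orthogonal to an axis, on which there is a nucleus of charge $Z$ and mass
$M\in(0,\infty]$. We fix the angular momentum $\ell\geq0$ of each
electron about the axis. What remains is a system with two degrees of
freedom, the height and the radius of the ring. A {\em simple brake
orbit} is a periodic orbit of this system which is symmetric under
reversal of the height, comes to rest, and has height zero exactly once
between two consecutive rests. The Langmuir orbit is the case $n=Z=2$,
$M=\infty$, $\ell=0$.

Negative energies $E$ occur if and only if
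$$
  Z>s_n:=\frac14\sum_{j=1}^{n-1}\frac{1}{\sin(\pi j/n)}.
$$
The angular momentum is then at most the value $\ell_*=\ell_*(E)$ of the
circular orbit, and the level $\ell=\ell_*$ consists of this orbit alone.
On all other levels we obtain (see Theorem~\ref{thm:main})
\smallskip

\textbf{Theorem\,A: }
Let $n\geq2$, $Z>s_n$ and $M\in(0,\infty]$. For each $E<0$ and each
$\ell\in[0,\ell_*)$ there is exactly one simple brake orbit. It is
nondegenerate as a symmetric brake orbit and depends analytically on $E$
and $\ell$. In particular, the Langmuir orbit of given energy is unique.
\smallskip

For $n=2$ this covers helium with its true nuclear mass, as well as the
ions $\mathrm{H}^-$ and $\mathrm{Ps}^-$ and, after reversing all charges,
$\mathrm{H}_2^+$.
\smallskip

{\bf Precession. }
During one period of a simple brake orbit the ring turns through an angle
$2\pi\nu$. For a fixed nucleus the orbits of Theorem\,A are classified by
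this angle (see Theorem~\ref{thm:precession}):
\smallskip

\textbf{Theorem\,B: }
Let $M=\infty$, $Z>s_n$ and $E<0$. Then $\ell\mapsto\nu$ is an increasing
analytic diffeomorphism from $[0,\ell_*)$ onto $[0,\sqrt{1-s_n/Z})$.
\smallskip

The motion in space closes up when $\nu$ is rational, so we get
\smallskip

\textbf{Corollary\,B: }
Under the same assumptions, each rational $\nu\in(0,\sqrt{1-s_n/Z})$
belongs to exactly one simple brake orbit of energy $E$. This orbit gives
a nonplanar, collision-free periodic motion of the $n$-electron atom. For
helium the interval is $(0,\sqrt{7/8})$.
\smallskip

{\bf Attracting forces. }
The repulsion of the electrons enters Theorem\,A only through one sign
condition, which also holds in other problems. Existence of relative
periodic orbits in the first problem below is studied
in~\cite{hu-ou-qiao,sakaguchi-shibayama}. From Theorem~\ref{thm:main} and
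Lemma~\ref{lem:H} we obtain
\smallskip

\textbf{Theorem\,C: }
For $E<0$ there is exactly one simple brake orbit in each of the
following cases.
\begin{enumerate}
\item[(i)] The spatial anisotropic Kepler problem with potential
 $-(\lambda x^2+y_1^2+y_2^2)^{-1/2}$, for all $\lambda>1$ and
 $0<\ell<\ell_*$.
\item[(ii)] The Newtonian problem of a ring of $n$ masses $m$ and a mass
 $M$ on the axis, for all $m,M>0$, provided that $s_n<n$ and
 $$
   \frac{(s_n/n)^{1/3}M+s_nm}{M+s_nm}\leq\frac{\ell}{\ell_*}<1.
 $$
 For the isosceles three-body problem the lower bound is
 $(2M+m)/(4M+m)$.
\end{enumerate}

{\bf Two time parametrizations. }
We show that the shooting function has negative derivative at each of its
zeroes. The linearized equations are not monotone, and we control them
with two different clocks. In physical time the height solves a linear
oscillator equation. In a projective time, which depends on the orbit,
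the same is true for the slope of the ring as seen from the nucleus. The
projective time lets us exclude focal points. Physical time then gives
the sign of the variation of the period, and the scaling symmetry turns
this into the sign that we need.

The projective transformation is classical, see Appell~\cite{appell} and
Albouy~\cite{albouy}. After it the linearized system has the sign pattern
of a predator--prey model. That this pattern yields uniqueness in one
space dimension is an idea of L\'opez-G\'omez and Pardo~\cite{lopez-pardo}.
All proofs below are self-contained.

Our results do not decide stability, for which there is numerical
evidence in the case of the Langmuir orbit~\cite{tanner-richter-rost}.
\smallskip

\textbf{Question\,1: }
For which $Z$, $M$ and $\ell$ is the simple brake orbit linearly stable?
\smallskip

They also leave a gap in the Newtonian case.
\smallskip

\textbf{Question\,2: }
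How far below the bound in Theorem\,C(ii) does uniqueness persist?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ring problem}\label{sec:ring}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we bring the problems of the Introduction into a common
form and collect the identities used later.

%%%
\subsection{Equations of motion}
%%%

Fix $\lambda\geq1$, $k<1$ and $\ell\geq0$. For $q=(x,y)$ with $y>0$ we set
$$
  R:=\sqrt{\lambda x^2+y^2},\qquad U:=\frac1R-\frac ky,\qquad
  V:=\frac{\ell^2}{2y^2}-U .
$$
We study the equation $\ddot q=-\nabla V(q)$, that is,
\begin{equation}\label{eq:motion}
\left\{\;
\begin{aligned}
  \ddot x&=-Kx,\qquad K:=\lambda/R^3,\\
  \ddot y&=\frac{\ell^2}{y^3}-\frac{y}{R^3}+\frac{k}{y^2}.
\end{aligned}
\right.
\end{equation}
Its energy is $E=\frac12|\dot q|^2+V(q)$.

{\bf Atoms. }
Let $y$ be the radius of the ring and $X$ its height above the nucleus.
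With $R^2=X^2+y^2$, Newton's equations are
$$
  \ddot X=-Z\Bigl(1+\frac nM\Bigr)\frac X{R^3},\qquad
  \ddot y=\frac{\ell^2}{y^3}-\frac{Zy}{R^3}+\frac{s_n}{y^2}.
$$
We choose the unit of time that removes the factor $Z$ and write
$X=\sqrt\lambda\,x$. This gives~\eqref{eq:motion} with
$$
  \lambda=1+n/M,\qquad k=s_n/Z .
$$
If $Z\leq s_n$, then $V\geq0$, so there are no motions of negative
energy.

{\bf Attracting forces. }
For a ring of $n$ gravitating masses $m$ and a mass $M$ on the axis, the
same computation gives
$$
  \lambda=1+nm/M,\qquad k=-s_nm/M .
$$
The anisotropic Kepler problem is the case $k=0$, $\lambda>1$.

{\bf Rescaling. }
If $q$ solves~\eqref{eq:motion} with parameters $(E,\ell)$ and $c>0$, then
$c\,q(c^{-3/2}t)$ is a solution with parameters $(E/c,\sqrt c\,\ell)$.

%%%
\subsection{The Hill region}
%%%

We introduce the slope $z:=x/y$ and the even functions
\begin{gather*}
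  f(z):=(1+\lambda z^2)^{-3/2},\qquad
  u(z):=(1+\lambda z^2)^{-1/2}-k,\\
  g(z):=k+(\lambda-1)f(z).
\end{gather*}
Then $U=u(z)/y$ and $K=\lambda f(z)/y^3$. Derivatives with respect to $z$
are written as subscripts. We have $f_z<0$ and $u_z<0$ for $z>0$. From
$u_z=-\lambda zf$ and $u=(1+\lambda z^2)f-k$ we get
\begin{equation}\label{eq:g}
  (1+z^2)u_z+zu=-zg,\qquad \lambda(1+z^2)f-u=g .
\end{equation}

Let $E<0$. On the Hill region $\HH:=\{V\leq E\}$ we have
\begin{equation}\label{eq:hill}
  1-k\geq u(z)\geq |E|\,y+\frac{\ell^2}{2y}\geq\ell\sqrt{2|E|}.
\end{equation}
So $\HH$ is empty for $\ell>\ell_*$ and a point for $\ell=\ell_*$, where
$$
  \ell_*:=\frac{1-k}{\sqrt{2|E|}}.
$$
From now on we assume $0\leq\ell<\ell_*$ together with the following
condition.
\begin{description}
\item[(H)] {\em There is $z_*\in(0,\infty)$ such that
 $u(z_*)\leq\ell\sqrt{2|E|}$ and $g>0$ on $[0,z_*)$.}
\end{description}
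By~\eqref{eq:hill}, on $\HH$ we then have $U>0$, $y\leq(1-k)/|E|$,
$|z|\leq z_*$ and $g(z)\geq0$. If $\ell=0$, then (H) forces $k>0$, and
$|z|<z_*$ on $\HH$.

\begin{lemma}\label{lem:H}
Condition (H) holds in the situations of Theorems\,A and\,C.
\end{lemma}

{\bf Proof: }
If $k>0$, then $g\geq k$, and we take for $z_*$ the positive zero of $u$.
If $k=0$, $\lambda>1$ and $\ell>0$, then $g>0$ and $u(z)\to0$ as
$z\to\infty$, so any large $z_*$ will do.

In the Newtonian case $g=\frac mM(nf-s_n)$. Since $s_n<n$, this function
is positive up to a first zero $z_*>0$, at which
$u(z_*)=(s_n/n)^{1/3}+s_nm/M$. As
$\ell\sqrt{2|E|}=(1+s_nm/M)\,\ell/\ell_*$, the inequality in (H) is the
one in Theorem\,C(ii).
\hfill$\square$

%%%
\subsection{Projective time}
%%%

Along a solution we define
$$
  \rho:=\frac1y,\qquad \tau:=\int_0^t\frac{ds}{y(s)^2}.
$$
A prime stands for $d/d\tau=y^2\,d/dt$. Thus
\begin{equation}\label{eq:velocities}
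  z'=\dot xy-x\dot y,\qquad \rho'=-\dot y,\qquad \dot x=\rho z'-z\rho'.
\end{equation}
Differentiating once more gives $z''=y^2(\ddot xy-x\ddot y)$ and
$\rho''=-y^2\ddot y$. So~\eqref{eq:motion} becomes
\begin{equation}\label{eq:proj}
\left\{\;
\begin{aligned}
  z''&=-Qz,\qquad Q:=\ell^2+g(z)/\rho,\\
  \rho''&=f(z)-k-\ell^2\rho .
\end{aligned}
\right.
\end{equation}
Note that $Q>0$ on $\HH$. The energy takes the form
\begin{equation}\label{eq:proj-energy}
  \EE(z,\rho,z',\rho')=\tfrac12(\rho z'-z\rho')^2+\tfrac12\rho'^2
  +\tfrac12\ell^2\rho^2-\rho\,u(z).
\end{equation}
Throughout, $\sin(\ell\tau)/\ell$ is to be read as $\tau$ if $\ell=0$.

%%%
\subsection{The virial}
%%%

Set $r:=|q|$ and $Y:=x\dot x+y\dot y=r\dot r$. Since $U$ is homogeneous of
degree $-1$,
\begin{equation}\label{eq:virial}
  \dot Y=2E+U .
\end{equation}
We differentiate $U=u(z)/y$ and substitute
$\dot y/y=Y/r^2-z\dot z/(1+z^2)$. With~\eqref{eq:g} this yields
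\begin{equation}\label{eq:Y}
  \ddot Y+\frac U{r^2}\,Y=-\frac{g(z)\,z\dot z}{y(1+z^2)},
  \qquad
  K-\frac U{r^2}=\frac{g(z)}{y^3(1+z^2)}\geq0 .
\end{equation}

%%%
\subsection{Sturm comparison}
%%%

For a continuous function $c$, let $\phi_c$ be the solution of
$\ddot\phi+c\phi=0$ with $\phi(0)=0$ and $\dot\phi(0)=1$.

\begin{lemma}\label{lem:sturm}
(a) Let $\ddot x=-Kx$ on $[0,T]$, with $x(0)=\dot x(T)=0$ and $x>0$ on
$(0,T]$. If $c\leq K$, then $\phi_c>0$ on $(0,T]$ and
$\dot\phi_c(T)\geq0$.

(b) Suppose that $\phi_c>0$ on $(0,b]$. Let $\psi\in C^2[0,b]$ satisfy
$\psi(0)=0$ and $\ddot\psi+c\psi<0$ on $(0,b)$. Then
$\phi_c\dot\psi-\dot\phi_c\psi<0$ on $(0,b]$. If $\psi(b)\geq0$, then
$\dot\psi(0)>0$ and $\psi>0$ on $(0,b)$. If $\psi(b)=0$, then moreover
$\dot\psi(b)<0$.
\end{lemma}

{\bf Proof: }
(a) The function $x\dot\phi_c-\dot x\phi_c$ vanishes at $0$ and has
derivative $(K-c)x\phi_c$. So as long as $\phi_c\geq0$ it is nonnegative,
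and $\phi_c/x$ is nondecreasing. This keeps $\phi_c$ positive on $(0,T]$.
Evaluating at $T$ gives $\dot\phi_c(T)\geq0$.

(b) The function $\phi_c\dot\psi-\dot\phi_c\psi$ vanishes at $0$ and has
negative derivative on $(0,b)$. Hence $\psi/\phi_c$ decreases strictly
from its limit $\dot\psi(0)$ at $0$. All assertions follow.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple brake orbits}\label{sec:brake}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we state the main theorem and prove its existence part.

\begin{fed}
A {\em simple brake orbit} is a solution $q=(x,y)$ of~\eqref{eq:motion} on
an interval $[0,T]$ with
$$
  x(0)=\dot y(0)=0,\qquad x>0\text{ on }(0,T],\qquad
  \dot x(T)=\dot y(T)=0 .
$$
It is {\em nondegenerate} if the linearization of this boundary value
problem, with $E$ and $\ell$ fixed and $T$ free, has only the trivial
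solution.
\end{fed}

The reflections $t\mapsto2T-t$ and $(t,x)\mapsto(-t,-x)$ extend such a
solution to an orbit of period $4T$ as described in the Introduction.
Conversely, each of those orbits contains exactly one such quarter.

\begin{thm}\label{thm:main}
Let $\lambda\geq1$, $k<1$, $E<0$ and $0\leq\ell<\ell_*$ satisfy (H). Then
there is exactly one simple brake orbit of energy $E$. It is nondegenerate
and depends analytically on the parameters. On $(0,T)$ the functions $x$,
$z$ and $r$ are strictly increasing and $y$ is strictly decreasing.
\end{thm}

By Lemma~\ref{lem:H}, this contains Theorems\,A and\,C. The proof is
completed in Section~\ref{sec:unique}.

%%%
\subsection{The shooting function}
%%%

As in~\cite{langmuir,cfs}, we shoot parallel to the axis. The set
$$
  I:=\{y_0>0\mid V(0,y_0)<E\}
$$
is an open interval. For $y_0\in I$ consider the solution with
$$
  q(0)=(0,y_0),\qquad \dot q(0)=(v,0),\qquad v:=\sqrt{2(E-V(0,y_0))}.
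$$
While $\dot x>0$, the inequality $y\geq x/z_*$ keeps the solution away
from $y=0$. Since $\HH$ is bounded, $K$ has a positive lower bound on it.
Hence $\dot x$ has a first positive zero $T=T(y_0)$. We have
$\ddot x(T)<0$, so $T$ and the {\em shooting function}
$$
  F:I\to\mathbb R,\qquad F(y_0):=\dot y(T(y_0))
$$
are analytic in $y_0$ and the parameters. We write $S:=\tau(T)$.

Along a simple brake orbit $\ddot x<0$ for $t>0$, so its endpoint is the
first zero of $\dot x$. Therefore simple brake orbits of energy $E$
correspond bijectively to zeroes of $F$. Nondegeneracy means that
$dF/dy_0\neq0$.

%%%
\subsection{The shape of the orbits}
%%%

\begin{lemma}\label{lem:shape}
(a) If $F(y_0)\leq0$, then $\ell S<\pi/2$ and $\ddot y(0)<0$. Moreover,
$\dot z>0$ and $g(z)>0$ on $[0,T)$, and $\dot y<0$ on $(0,T)$.

(b) If $F(y_0)=0$, then in addition $\ddot y(T)>0$, $Y>0$ on $(0,T)$, and
$\dot Y(T)<0$.
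\end{lemma}

{\bf Proof: }
(a) By~\eqref{eq:velocities} we have $z'(S)=-x(T)F(y_0)\geq0$. Since
$z''=-Qz<0$ on $(0,S]$, it follows that $z'>0$ on $[0,S)$. In particular,
$z<z_*$ and thus $g(z)>0$ there. If $\ell S\geq\pi/2$, then integrating
$$
  (z'\sin\ell\tau-\ell z\cos\ell\tau)'=-\frac{g(z)}\rho\,z\sin\ell\tau
$$
over $[0,\pi/2\ell]$ gives $z'(\pi/2\ell)<0$, which is impossible. So
$\ell S<\pi/2$.

Differentiating the second equation in~\eqref{eq:proj} we find
$$
  (\rho')''+\ell^2\rho'=f_z(z)\,z'<0\quad\text{on }(0,S).
$$
Also $\rho'(0)=0$ and $\rho'(S)=-F(y_0)\geq0$. We apply
Lemma~\ref{lem:sturm}(b) in the variable $\tau$, with $\psi=\rho'$ and
$\phi_c=\sin(\ell\tau)/\ell$. It gives $\rho''(0)>0$ and $\rho'>0$ on
$(0,S)$. This proves (a), because $\rho'=-\dot y$ and
$\rho''=-y^2\ddot y$.

(b) If $F(y_0)=0$, the same application of the lemma gives $\rho''(S)<0$,
that is, $\ddot y(T)>0$.

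Now let $c:=U/r^2$. By~\eqref{eq:Y} and Lemma~\ref{lem:sturm}(a) we have
$\phi_c>0$ on $(0,T]$. By~\eqref{eq:Y} and part (a) we have
$\ddot Y+cY<0$ on $(0,T)$. Since $Y(0)=Y(T)=0$, the assertions about $Y$
follow from Lemma~\ref{lem:sturm}(b).
\hfill$\square$

%%%
\subsection{Existence}
%%%

\begin{prop}\label{prop:existence}
The function $F$ takes both signs on $I$.
\end{prop}

{\bf Proof: }
Set
$$
  y_-:=\frac{\ell^2}{1-k},\qquad y_+:=\frac{1-k}{2|E|}.
$$
The inequality $\ell<\ell_*$ implies that $y_-<y_+$ and $y_+\in I$, and
that $y_-\in I$ if $\ell>0$. By~\eqref{eq:motion}, $\ddot y(0)<0$ holds
if and only if $y_0>y_-$.

{\bf A negative value. }
Let $y_0=y_+$, so that $\dot Y(0)=0$ by~\eqref{eq:virial}. Suppose that
$F(y_+)\geq0$. Since $\ddot y(0)<0$, the function $\dot y$ has a first
zero $b\in(0,T]$. On $(0,b)$ we have $\dot x>0>\dot y$, hence $\dot z>0$
and $g(z)>0$. So the right hand side of the first equation
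in~\eqref{eq:Y} is negative there. Moreover, $Y(b)=x(b)\dot x(b)\geq0$.
Lemma~\ref{lem:sturm} with $c=U/r^2$ now gives $\dot Y(0)>0$, a
contradiction. Thus $F(y_+)<0$.

{\bf A positive value for $\ell>0$. }
At $y_0=y_-$ we have $\ddot y(0)=0$. So $F(y_-)>0$ by
Lemma~\ref{lem:shape}(a).

{\bf A positive value for $\ell=0$. }
Here $k>0$, and we claim that $F(y_0)>0$ for small $y_0$. By rescaling we
may instead take $y_0=1$ and $|E|$ small.

Suppose that $F(1)\leq0$. Then $y\leq1$ on $[0,T]$ by
Lemma~\ref{lem:shape}(a), and $U>0$ gives $R<y/k\leq1/k$. So $K\geq k^3$.
As $x>0$ on $(0,T]$, Sturm comparison yields $T\leq\pi k^{-3/2}$.

As $E\to0$ we have $v\to\sqrt{2(1-k)}>0$. By continuous dependence on
initial conditions there is $\varepsilon>0$, independent of the small
number $|E|$, such that $T\geq\varepsilon$ and $U\geq(1-k)/2$ on
$[0,\varepsilon]$. Integrating~\eqref{eq:virial} and using $U>0$ we obtain
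$$
  y(T)F(1)=Y(T)\geq\tfrac12\varepsilon(1-k)-2\pi k^{-3/2}|E| .
$$
For small $|E|$ the right hand side is positive, a contradiction.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness}\label{sec:unique}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove

\begin{prop}\label{prop:sign}
At every zero of $F$ we have $dF/dy_0<0$.
\end{prop}

We fix a zero $y_0$, so that all of Lemma~\ref{lem:shape} is available.
Let
$$
  \delta q=(\xi,\eta):=\frac{\p q}{\p y_0},
$$
where $t$, $E$ and $\ell$ are held fixed. This is a solution of
$\delta\ddot q=-D^2V(q)\,\delta q$ with
$$
  \xi(0)=\dot\eta(0)=0,\qquad \eta(0)=1 .
$$
As the energy does not vary,
\begin{equation}\label{eq:dE}
  \dot x\dot\xi+\dot y\dot\eta=\ddot x\xi+\ddot y\eta .
\end{equation}

%%%
\subsection{Absence of focal points}
%%%

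The first step is carried out in projective time.

\begin{lemma}\label{lem:focal}
The function $\Delta:=\dot x\eta-\dot y\xi$ is positive on $[0,T)$.
\end{lemma}

{\bf Proof: }
Let $(\alpha,\beta):=\p(z,\rho)/\p y_0$, now with $\tau$ held fixed. Then
$$
  \alpha(0)=\beta'(0)=0,\qquad \beta(0)=-1/y_0^2<0 .
$$
We introduce
$$
  J:=z'\beta-\rho'\alpha,\qquad \mu:=z'\alpha'-z''\alpha .
$$
The variations at fixed $\tau$ and at fixed $t$ differ by a multiple of
the velocity, which does not affect $J$. So we may compute $J$ from
$(\xi,\eta)$, and~\eqref{eq:velocities} gives $J=-\Delta/y$. In
particular, $J(0)=-v/y_0<0$.

Both $(\alpha,\beta)$ and $(z',\rho')$ solve the linearization
of~\eqref{eq:proj}. The $\rho$-derivative of $-Qz$ is $zg/\rho^2$.
Therefore
\begin{equation}\label{eq:mu}
  \mu'=\frac{z\,g(z)}{\rho^2}\,J,\qquad
  \beta''+\ell^2\beta=f_z(z)\,\alpha .
\end{equation}

Suppose that $J$ has a first zero $\tau_1\in(0,S)$. Then
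$J'(\tau_1)\geq0$. We first show that $\mu(\tau_1)\geq0$. At $\tau_1$ we
have $(\alpha,\beta)=\sigma(z',\rho')$ for some number $\sigma$. Put
$$
  d_1:=\alpha'-\sigma z'',\qquad d_2:=\beta'-\sigma\rho'' ,
$$
so that at this point
$$
  \mu=z'd_1,\qquad J'=z'd_2-\rho'd_1 .
$$
The differential of the energy~\eqref{eq:proj-energy} vanishes on
$(\alpha,\beta,\alpha',\beta')$ and on $(z',\rho',z'',\rho'')$, hence on
$(0,0,d_1,d_2)$. Since $\p\EE/\p z'=\rho\dot x$ and
$\p\EE/\p\rho'=-\rho Y$, this means $\dot x\,d_1=Yd_2$.
With~\eqref{eq:velocities} we get
$$
  YJ'=(z'\dot x-\rho'Y)\,d_1=y\,|\dot q|^2d_1 .
$$
Here $Y>0$ and $z'>0$ by Lemma~\ref{lem:shape}. So $d_1\geq0$ and
$\mu(\tau_1)\geq0$.

By~\eqref{eq:mu}, $\mu$ is strictly decreasing on $[0,\tau_1]$, hence
positive on $[0,\tau_1)$. From $(\alpha/z')'=\mu/z'^2$ and $\alpha(0)=0$
it follows that $\alpha>0$ on $(0,\tau_1]$. Since $\ell\tau_1<\pi/2$ and
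$f_z<0$, the second equation in~\eqref{eq:mu} gives
$$
  \beta(\tau_1)=\beta(0)\cos\ell\tau_1
  +\int_0^{\tau_1}\frac{\sin\ell(\tau_1-s)}{\ell}\,
   f_z(z(s))\,\alpha(s)\,ds<0 .
$$
On the other hand, $J(\tau_1)=0$ says that $z'\beta=\rho'\alpha>0$ at
$\tau_1$. This contradiction proves the lemma.
\hfill$\square$

%%%
\subsection{The variation of the period}
%%%

We return to physical time and consider
\begin{equation}\label{eq:w}
  w:=\dot x\dot\xi-\ddot x\xi=-(\dot y\dot\eta-\ddot y\eta).
\end{equation}
The two expressions agree by~\eqref{eq:dE}. Both $\delta q$ and $\dot q$
solve the linearization of~\eqref{eq:motion}. Together with
Lemma~\ref{lem:focal} this gives
\begin{equation}\label{eq:wdot}
  \dot w=-\frac{\p^2V}{\p x\,\p y}\,\Delta
  =\frac{3\lambda xy}{R^5}\,\Delta>0\quad\text{on }(0,T).
\end{equation}

\begin{lemma}\label{lem:eta}
We have $\eta>0$ on $[0,T)$ and $\xi(T)\geq0$.
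\end{lemma}

{\bf Proof: }
Since $w(0)=\ddot y(0)<0$, there is $t_1\in(0,T]$ with $w<0$ on $[0,t_1)$
and $w>0$ on $(t_1,T)$.

Let $0<t\leq t_1$ and $t<T$. From $\frac d{dt}(\xi/\dot x)=w/\dot x^2$ and
$\xi(0)=0$ we get $\xi(t)<0$. Lemma~\ref{lem:focal} then gives
$\dot x\eta>\dot y\xi>0$ at $t$, so $\eta(t)>0$.

If $t_1<T$, then $\eta/\dot y$ is negative at $t_1$. On $(t_1,T)$ its
derivative is $-w/\dot y^2<0$. So it stays negative, and $\eta$ stays
positive.

In particular $\eta(T)\geq0$. At $T$ equation~\eqref{eq:dE} reads
$\ddot x\xi+\ddot y\eta=0$, with $\ddot x(T)<0<\ddot y(T)$. Hence
$\xi(T)\geq0$.
\hfill$\square$

\begin{lemma}\label{lem:period}
We have $dT/dy_0>0$.
\end{lemma}

{\bf Proof: }
Differentiating $\ddot x=-Kx$ gives $\dddot x=-c\dot x$ with
$$
  c:=K+\dot K\,x/\dot x .
$$
This function extends continuously to $T$, because $\dot K(T)=0$ and the
zero of $\dot x$ at $T$ is simple. Since
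$$
  R\dot R=Y+(\lambda-1)x\dot x\geq0,
$$
we have $\dot K\leq0$ and thus $c\leq K$. By Lemma~\ref{lem:sturm}(a),
$\phi_c>0$ on $(0,T]$ and $\dot\phi_c(T)\geq0$.

The first expression in~\eqref{eq:w} shows that
$\dot w=\dot x(\ddot\xi+c\xi)$. So $\ddot\xi+c\xi>0$ on $(0,T)$
by~\eqref{eq:wdot}. Lemma~\ref{lem:sturm}(b) for $\psi=-\xi$ and
Lemma~\ref{lem:eta} now yield
$$
  \phi_c(T)\,\dot\xi(T)>\dot\phi_c(T)\,\xi(T)\geq0 .
$$
Finally, differentiating $\dot x(T(y_0))=0$ gives
\begin{equation}\label{eq:dT}
  \dot\xi(T)=-\ddot x(T)\,\frac{dT}{dy_0},
\end{equation}
and $\ddot x(T)<0$.
\hfill$\square$

%%%
\subsection{The scaling identity}
%%%

{\bf Proof of Proposition~\ref{prop:sign}: }
Consider
$$
  W:=2\,q\cdot\delta\dot q+\dot q\cdot\delta q .
$$
By~\eqref{eq:dE} we have $\dot q\cdot\delta\dot q=\ddot q\cdot\delta q$,
and hence
$$
  \dot W=4\,\ddot q\cdot\delta q+2\,q\cdot\delta\ddot q
  =-\bigl(4\nabla V+2D^2V\,q\bigr)\cdot\delta q .
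$$
A function $V_d$ that is homogeneous of degree $d$ satisfies
$D^2V_d\,q=(d-1)\nabla V_d$. So the part $-U$ of $V$ drops out, and the
part $\ell^2/2y^2$ leaves
$$
  \dot W=-2\ell^2\eta/y^3 .
$$
The initial conditions give $W(0)=0$. Since $\dot q(T)=0$, we arrive at
$$
  x(T)\dot\xi(T)+y(T)\dot\eta(T)=-\ell^2\int_0^T\frac{\eta}{y^3}\,dt .
$$
We combine this with~\eqref{eq:dT} and with
$$
  \frac{dF}{dy_0}=\dot\eta(T)+\ddot y(T)\frac{dT}{dy_0},\qquad
  \dot Y(T)=x(T)\ddot x(T)+y(T)\ddot y(T).
$$
The result is
\begin{equation}\label{eq:final}
  y(T)\,\frac{dF}{dy_0}=\dot Y(T)\,\frac{dT}{dy_0}
  -\ell^2\int_0^T\frac{\eta}{y^3}\,dt .
\end{equation}
The first term on the right is negative by Lemmas~\ref{lem:shape}(b)
and~\ref{lem:period}. The second is nonpositive by Lemma~\ref{lem:eta}.
\hfill$\square$

%%%
\subsection{Proof of Theorem~\ref{thm:main}}
%%%

By Proposition~\ref{prop:existence} the function $F$ has a zero. A $C^1$
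function on an interval whose derivative is negative at every zero has at
most one zero. So Proposition~\ref{prop:sign} gives uniqueness and
nondegeneracy. Analytic dependence follows from the implicit function
theorem. The monotonicity statements follow from the definition of $T$
and Lemma~\ref{lem:shape}.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Precession}\label{sec:precession}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section the nucleus is fixed. Thus $\lambda=1$, $0<k<1$ and
$g\equiv k$. The ring turns with angular velocity $\ell/y^2$, so its angle
of rotation is $\ell\tau$. Over the period $4T$ of the simple brake orbit
it makes
$$
  \nu:=\frac{2\ell S}{\pi}
$$
full turns. The following result is Theorem\,B.

\begin{thm}\label{thm:precession}
For each $E<0$ the function $\ell\mapsto\nu$ maps $[0,\ell_*)$ onto
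$[0,\sqrt{1-k})$ and has positive derivative.
\end{thm}

Its proof rests on a statement about the linearization
of~\eqref{eq:proj} along the simple brake orbit,
\begin{equation}\label{eq:lin}
  \alpha''+Q\alpha=\frac{kz}{\rho^2}\,\beta,\qquad
  \beta''+\ell^2\beta=f_z(z)\,\alpha .
\end{equation}

\begin{lemma}\label{lem:bvp}
The only solution of~\eqref{eq:lin} on $[0,S]$ with
$\alpha(0)=\beta'(0)=0$ and $\alpha'(S)=\beta'(S)=0$ is the trivial one.
\end{lemma}

We prove this lemma in Appendix~\ref{sec:bvp}.
\smallskip

{\bf Proof of Theorem~\ref{thm:precession}: }
By Theorem~\ref{thm:main}, $S$ is a positive analytic function of $E$ and
$\ell$, including at $\ell=0$. Hence $\nu=0$ and $\p\nu/\p\ell>0$ at
$\ell=0$.

Suppose that $\p\nu/\p\ell=0$ at some $\ell>0$. By rescaling and
uniqueness, $\nu$ depends only on $\ell^2|E|$. So $\p\nu/\p E=0$, and
therefore $\p S/\p E=0$. Let $(\alpha,\beta)$ be the derivative of the
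simple brake orbit $(z,\rho)$ with respect to $E$, at fixed $\tau$ and
$\ell$. It solves~\eqref{eq:lin}, and it is nontrivial because the energy
varies. Differentiating
$$
  z(0)=\rho'(0)=z'(S)=\rho'(S)=0
$$
shows that it satisfies the boundary conditions of Lemma~\ref{lem:bvp},
a contradiction. Thus $\p\nu/\p\ell>0$ on $[0,\ell_*)$.

As $\ell\to\ell_*$, inequality~\eqref{eq:hill} shows that the Hill region
shrinks to the point $(0,\ell_*^2/(1-k))$. So $Q=\ell^2+ky$ tends to
$\ell_*^2/(1-k)$ uniformly along the orbit. Since $z''=-Qz$, $z(0)=0$,
and $S$ is the first zero of $z'$, Sturm comparison gives
$$
  S\longrightarrow\frac{\pi\sqrt{1-k}}{2\ell_*} .
$$
Hence $\nu\to\sqrt{1-k}$.
\hfill$\square$
\smallskip

If $\nu=i/j$ is rational, then the motion in space has period $4jT$. It
has no collisions because $y>0$, and it is nonplanar for $\nu>0$. This
proves Corollary\,B.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
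\section{A linear boundary value problem}\label{sec:bvp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix we prove Lemma~\ref{lem:bvp}. We use the standard device
of passing to the equations for $2\times2$ minors, see~\cite{muldowney}.

For a solution of~\eqref{eq:lin} with $\alpha(0)=\beta'(0)=0$ we set
$$
  a:=\alpha/z,\qquad A:=z^2a'=z\alpha'-z'\alpha,\qquad
  b:=\beta,\qquad B:=\beta' .
$$
Since $z$ has a simple zero at $0$ and is positive on $(0,S]$, the
functions $a$ and $A/z^2$ are smooth on $[0,S]$. We have $A(0)=B(0)=0$ and
$$
  a'=A/z^2,\qquad A'=P_1b,\qquad b'=B,\qquad B'=-P_2a-\ell^2b .
$$
Here $P_1:=kz^2/\rho^2$ and $P_2:=-zf_z(z)$ are positive on $(0,S]$.
Because $z'(S)=0$, the conditions at $S$ in Lemma~\ref{lem:bvp} are
$A(S)=B(S)=0$.

The solutions with $\alpha(0)=\beta'(0)=0$ form a plane. Choose the basis
with $(a_1,b_1)(0)=(1,0)$ and $(a_2,b_2)(0)=(0,1)$. Write
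$[ab]:=a_1b_2-a_2b_1$, and similarly for the other pairs of components.
We have to show that $[AB](S)\neq0$.

At $\tau=0$ we have $[ab]=1$, and the other five minors vanish. They
satisfy
\begin{align*}
  [aA]'&=P_1[ab], & [bB]'&=P_2[ab],\\
  [Ab]'&=[AB], & [AB]'&=G-\ell^2[Ab],\\
  [ab]'&=[aB]+[Ab]/z^2, & [aB]'&=-\ell^2[ab]+[AB]/z^2,
\end{align*}
where $G:=P_1[bB]+P_2[aA]$. Variation of constants in the last two lines
gives
\begin{align*}
  [Ab](\tau)&=\int_0^\tau\frac{\sin\ell(\tau-s)}\ell\,G(s)\,ds,\\
  [AB](\tau)&=\int_0^\tau\cos\ell(\tau-s)\,G(s)\,ds,\\
  [ab](\tau)&=\cos\ell\tau+\int_0^\tau\Bigl(\cos\ell(\tau-s)\,[Ab](s)
   +\frac{\sin\ell(\tau-s)}\ell\,[AB](s)\Bigr)\frac{ds}{z(s)^2}.
\end{align*}
By Lemma~\ref{lem:shape} we have $\ell S<\pi/2$, so all kernels are
positive for $0\leq s<\tau\leq S$.

Suppose that $[ab]>0$ on $[0,\tau_1)$ for some $\tau_1\in(0,S]$. Then
$[aA]$, $[bB]$ and $G$ are positive on $(0,\tau_1]$. So are $[Ab]$ and
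$[AB]$, and therefore $[ab](\tau_1)>0$. This shows that $[ab]$ has no
first zero in $(0,S]$. Taking $\tau_1=S$ we obtain $[AB](S)>0$.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
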